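\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\Lie}{Lie}

\title{Taylor coefficients and linear independence for values\\ of hypergeometric functions with varying parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawashima's linear independence criterion for values of Gauss hypergeometric functions with varying parameters. The original proof uses a denominator estimate that fails unless $u\in\{2,3,4,6\}$, where $u$ is the common denominator of the parameters. An elementary argument without determinants covers these four cases, as well as the range that the original method reaches once the estimate is corrected. A second argument, which uses W\"ustholz's analytic subgroup theorem, proves the criterion for every $u$ under a much weaker hypothesis.
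\end{abstract}

\section{Introduction}

This article concerns the linear independence over $\Q$ of values of Gauss hypergeometric functions at a fixed argument, as the parameters vary. We turn a hypothetical linear relation into a single solution of a differential equation of order $1$, and we study its Taylor coefficients at one point.

The values in question are essentially abelian integrals. Pad\'e approximants to such integrals go back to Hermite \cite{He}, and were developed by Rhin and Toffin \cite{RT} and by Huttner \cite{Hu}. Kawashima \cite{Ka1} constructed them by a generalized Rodrigues formula, evaluated their determinant, estimated them at every place, and applied a linear independence criterion. His later work \cite{Ka2} treats more general equations and avoids evaluating the determinant, but for the functions below it requires $\log|\alpha|>u^2\log u$ at least.

Write $(x)_k=x(x+1)\cdots(x+k-1)$ and
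$${}_2F_1(a,b,c\,|\,z)=\sum_{k\ge0}\frac{(a)_k(b)_k}{(c)_k\,k!}z^k .$$
Throughout, $u\ge2$ and $\alpha$ are integers with $|\alpha|\ge2$, the letter $p$ denotes a prime, $\varphi$ is Euler's function, and
$$\rho=\prod_{p\mid u}p^{1/(p-1)},\qquad \nu=u\rho .$$
Our aim is the following statement, which is \cite[Theorem 1.1]{Ka1}.

\begin{theorem}\label{main}
Suppose that
$$V(\alpha):=\log|\alpha|-\log2-\Bigl(2-\frac1u\Bigr)\log\nu-\frac{u-1}{\varphi(u)}>0 .$$
Then the $u$ numbers
\begin{equation}\label{numbers}
1,\qquad {}_2F_1\Bigl(\frac{1+l}{u},1,\frac{u+l}{u}\,\Big|\,\frac1{\alpha^u}\Bigr)\quad(0\le l\le u-2)
\end{equation}
are linearly independent over $\Q$.
\end{theorem}

The proof in \cite{Ka1} has a gap when $u\notin\{2,3,4,6\}$: a bound for the denominators of one series is applied to the common denominator of all $u-1$ series, and the resulting inequality is false (see the Appendix). We therefore give two arguments. The first needs nothing deeper than the prime number theorem.

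\begin{theorem}\label{elem}
If $|\alpha|>1+e^{u-1}\nu^{1-1/u}$, the numbers \eqref{numbers} are linearly independent over $\Q$.
\end{theorem}

This contains Theorem \ref{main} for $u\in\{2,3,4,6\}$. For every $u$, it contains the range of $\alpha$ that the proof in \cite{Ka1} gives after the denominator is corrected. The second argument goes much further.

\begin{theorem}\label{sharp}
If $|\alpha|>1+e\rho$, the numbers \eqref{numbers} are linearly independent over $\Q$.
\end{theorem}

Theorem \ref{main} follows for every $u$, because $V(\alpha)>0$ implies $|\alpha|>2e\nu>1+e\rho$. Here are sufficient lower bounds for $|\alpha|$ in the three statements:
$$
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
u&2&3&4&5&6&7&8\\ \hline
\text{Theorem \ref{main}}&e^{3.78}&e^{4.44}&e^{5.84}&e^{5.32}&e^{8.76}&e^{5.91}&e^{7.65}\\ \hline
\text{Theorem \ref{elem}}&e^{1.87}&e^{3.15}&e^{4.58}&e^{5.62}&e^{7.53}&e^{7.95}&e^{9.43}\\ \hline
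\text{Theorem \ref{sharp}}&7&6&7&6&11&5&7\\ \hline
\end{array}
$$

The proof of Theorem \ref{sharp} is short, but it is not elementary. It quotes the analytic subgroup theorem, which lies much deeper than the tools of \cite{Ka1}. We have not found an elementary proof of the part of Theorem \ref{main} left open by Theorem \ref{elem}. We also do not treat the quantitative version over number fields, \cite[Theorem 7.1]{Ka1}.

The use of W\"ustholz's theorem for beta and hypergeometric integrals is well established \cite{WW,HW}. Here it does not settle the question by itself. It places a certain point on an abelian subvariety of a Fermat Jacobian, and this possibility must then be excluded. We exclude it by combining three known ideas: $p$-adic abelian integrals in the manner of Chabauty and Coleman \cite{Co}, relations valid at several places as in Bombieri \cite{Bo}, and the product formula argument of Borel and Dwork \cite{Dw}.

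Section 2 contains two lemmas common to both proofs. Theorem \ref{elem} is proved in Section 3. Theorems \ref{sharp} and \ref{main} are proved in Section 4, which does not depend on Section 3. The Appendix explains the gap in \cite{Ka1} and is not used in the proofs.

\section{Laurent series and a differential operator of order 1}

As in \cite[Example 6.1]{Ka1}, put $a(z)=z^u-1$ and, for $0\le l\le u-2$ and $|z|>1$,
$$f_l(z)=\sum_{k\ge0}\frac{c_{l,k}}{z^{uk+l+1}},\qquad
c_{l,k}=\frac{\bigl(\frac{1+l}u\bigr)_k}{\bigl(\frac{u+l}u\bigr)_k}=\prod_{j=1}^k\frac{u(j-1)+l+1}{uj+l}.$$
The numbers \eqref{numbers} are $1$ and the $\alpha^{l+1}f_l(\alpha)$. Let $Lg=ag'+z^{u-1}g$. The relation $(uk+u+l)c_{l,k+1}=(uk+l+1)c_{l,k}$ gives $Lf_l=-lz^{u-2-l}$. If $w$ is a branch of $a^{1/u}$, then for any $g$
\begin{equation}\label{factor}
(wg)'=w^{1-u}Lg .
\end{equation}
On $|z|>1$ we use the branch $w(z)=z(1-z^{-u})^{1/u}$.

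\emph{In Sections 2--4 we assume that the numbers \eqref{numbers} are linearly dependent over $\Q$}, and we bound $|\alpha|$ from above. There are then integers $\lambda_0,\dots,\lambda_{u-2}$, not all zero, such that $f=\sum_l\lambda_lf_l$ satisfies
\begin{equation}\label{ode}
f(\alpha)\in\Z,\qquad Lf=q\in\Z[z],\qquad \deg q\le u-3 .
\end{equation}
Put $\Lambda=\max_l|\lambda_l|$ and $A=a(\alpha)\neq0$. For $n\ge0$ write
$$a^nf=S_n+R_n,\qquad S_n\in\Q[z],\quad R_n\in z^{-1}\Q[[1/z]],$$
and let $r_{n,k}=R_n^{(k)}(\alpha)/k!$. Since $R_0=f$, the numbers $g_k:=r_{0,k}$ are the Taylor coefficients of $f$ at $\alpha$.

\begin{lemma}\label{size}
We have $|r_{n,k}|\le\Lambda(|\alpha|-1)^{-k-1}$. For each $n$, infinitely many $r_{n,k}$ are nonzero.
\end{lemma}

\begin{proof}
By Euler's beta integral, $c_{l,k}=\int_0^1t^k\,d\mu_l(t)$, where $\mu_l$ is the probability measure proportional to $t^{(l+1)/u-1}(1-t)^{-1/u}dt$. Expanding $a^n$ by the binomial theorem, we get
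$$R_n(z)=\sum_{l=0}^{u-2}\sum_{k\ge0}\frac{\lambda_l}{z^{uk+l+1}}\int_0^1t^k(t-1)^n\,d\mu_l(t).$$
The exponents are distinct, and the integrals are nonzero and of absolute value at most $1$. So $R_n$ is majorized termwise by $\Lambda\sum_{i\ge1}|z|^{-i}=\Lambda/(|z|-1)$, and differentiation gives the bound. Moreover $R_n$ is nonzero, holomorphic on $|z|>1$, and tends to $0$ at infinity. Hence it is not a polynomial near $\alpha$.
\end{proof}

Let $d_k=\operatorname{lcm}(1,\dots,k)$, so that $d_k=e^{k+o(k)}$, and let $\rho_k=\prod_{p\mid u}p^{\lfloor k/(p-1)\rfloor}$.

\begin{lemma}\label{den}
For every $k\ge0$ we have $d_k\rho_kA^kg_k\in\Z$.
\end{lemma}

\begin{proof}
Put
$$y(X)=f(\alpha+AX)=\sum_kA^kg_kX^k,\qquad b(X)=a(\alpha+AX)/A\in1+X\Z[X].$$
By \eqref{ode}, $y(0)\in\Z$ and $by'+(b'/u)y=h$, where $b'/u=(\alpha+AX)^{u-1}$ and $h=q(\alpha+AX)$ lie in $\Z[X]$. Repeated differentiation at $X=0$ shows that $k!A^kg_k=y^{(k)}(0)\in\Z$. Since $v_p(k!)\le k/(p-1)$, this settles the primes $p\mid u$. If $p\nmid u$, then $b^{\pm1/u}\in\Z_p[[X]]$, and the formula
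$$y=b^{-1/u}\Bigl(y(0)+\int_0^Xh\,b^{1/u-1}\,dX\Bigr)$$
shows that $d_kA^kg_k\in\Z_p$.
\end{proof}

\section{Proof of Theorem \ref{elem}}

Let $n\ge u$. We show that one of the numbers $r_{n,k}$ with $n-u<k\le n$ is a nonzero rational number, and we compare its size with its denominator.

\subsection{Nonvanishing}

From $Lf=q$ we obtain
$$aR_n'+(1-un)z^{u-1}R_n=a^nq-aS_n'-(1-un)z^{u-1}S_n .$$
The right side is a polynomial, and the left side is $O(z^{u-2})$ at infinity. So both are polynomials of degree at most $u-2$. For $k\ge u-1$, the coefficient of $(z-\alpha)^k$ therefore expresses $(k+1)A\,r_{n,k+1}$ as a linear combination of $r_{n,k},\dots,r_{n,k-u+1}$. If $r_{n,n-u+1},\dots,r_{n,n}$ were all zero, then so would be all later $r_{n,k}$, contrary to Lemma \ref{size}. We fix $k$ with
$$n-u<k\le n,\qquad r_{n,k}\ne0 .$$

\subsection{Estimates}

For real $x\ge0$ put $\nu_x=\prod_{p\mid u}p^{\lfloor xv_p(u)+x/(p-1)\rfloor}$. Then $\nu_x\le\nu^x$, and $\nu_x\nu_{x'}$ divides $\nu_{x+x'}$.

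\begin{lemma}\label{integer}
Let $M=(u-1)(n+1)$. Then $d_M\nu_{M/u}\,r_{n,k}\in\Z$.
\end{lemma}

\begin{proof}
We treat separately the two terms of
$$r_{n,k}=\frac{(a^nf)^{(k)}(\alpha)}{k!}-\frac{S_n^{(k)}(\alpha)}{k!}.$$
In the notation of Lemma \ref{den}, the first term is $A^{n-k}$ times the coefficient of $X^k$ in $b^ny$. It thus becomes an integer after multiplication by $d_n\rho_n$. Now $d_n$ divides $d_M$. Also $\rho_n$ divides $\nu_{M/u}$, because for $p\mid u$
$$\frac{u-1}{u}\Bigl(v_p(u)+\frac1{p-1}\Bigr)\ge\frac{p-1}p\cdot\frac p{p-1}=1 .$$

The second term involves only the coefficients of $z^j$ in $a^nf$ with $j\ge k$. It is therefore an integral linear combination of the $c_{l,m}$ with $um+l+1\le un-k\le M$. Integrating \eqref{factor} for $g=f_l$ termwise at infinity gives
$$c_{0,m}=\frac{(1/u)_m}{m!},\qquad
c_{l,m}=\sum_{i+j=m}\frac{(1/u)_i}{i!}\,\frac{(1-1/u)_j}{j!}\,\frac{l}{uj+l}\quad(l\ge1).$$
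For $x\in u^{-1}\Z$, the number $(x)_i/i!$ is $p$-integral when $p\nmid u$, and $u^i(x)_i\in\Z$. Hence $\nu_i(x)_i/i!\in\Z$. It follows that $d_M\nu_mc_{l,m}\in\Z$ for the pairs $(l,m)$ that occur, and these have $m\le M/u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elem}]
By Lemmas \ref{size} and \ref{integer},
$$1\le d_M\nu_{M/u}|r_{n,k}|\le\Lambda\,d_M\,\nu^{M/u}(|\alpha|-1)^{u-n-2}.$$
Taking $n$th roots and letting $n\to\infty$, we find $|\alpha|-1\le e^{u-1}\nu^{1-1/u}$.
\end{proof}

\begin{remark}
For $G\in a\Q[z]$ we have $(G'-z^{u-1}G/a)f=(Gf)'-qG/a$. Iterating from $G=a^n$ shows that $R_n^{(n)}/n!$ is the Pad\'e remainder attached to the Rodrigues polynomial $\frac1{n!}(\partial_z-z^{u-1}/a)^n\cdot a^n$. The approximations above are thus in substance those of \cite{He,Ka1}. The saving comes from working with the single function $f$, which makes the polynomials and their determinant unnecessary.
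\end{remark}

\section{Proof of Theorems \ref{sharp} and \ref{main}}

For $u=2$ the functions reduce to $f_0=1/w$, and $w(\alpha)$ is irrational because $\alpha^2-1$ is not a square. So let $u\ge3$. We shall show that the factor $A^k$ in Lemma \ref{den} can essentially be removed.

\subsection{Results quoted}

We use two published results.

\medskip
(A) \emph{The analytic subgroup theorem} (\cite{Wu}; see \cite[Chapter 6]{HW}). Let $G$ be a connected commutative algebraic group over $\Qb$ and $W$ a $\Qb$-subspace of $\Lie G$. Suppose that $v\in W\otimes\C$ and $\exp_Gv\in G(\Qb)$. Then $G$ has a connected algebraic subgroup $H$ over $\Qb$ with $\Lie H\subset W$ and $v\in(\Lie H)\otimes\C$.

\medskip
(B) \emph{The $p$-adic abelian integral} (\cite{Za}, \cite[Section 3]{KRZ}). Every abelian variety $J$ over $\C_p$ has a logarithm $\log_J:J(\C_p)\to\Lie J$, which is a group homomorphism and is functorial in $J$. Let $J$ be the Jacobian of a smooth projective curve $C$, with any type of reduction. View a regular differential $\omega$ on $C$ as a linear form on $\Lie J$. If $U\subset C^{\rm an}$ is an open disc and $\omega=dF$ with $F$ analytic on $U$, then
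$$\omega(\log_J[Q'-Q])=F(Q')-F(Q)\qquad(Q,Q'\in U(\C_p)).$$

\subsection{The Fermat curve}

Let $C$ be the smooth projective plane curve $w^u=z^u-1$, and let $J$ be its Jacobian. Since $\deg q\le u-3$, the differential $\omega=q(z)\,dz/w^{u-1}$ is regular on $C$. Put $\beta=w(\alpha)$ and $P=(\alpha,\beta)$, and let $P_\infty$ be the point at infinity where $w/z=1$. The algebraic integer $\beta$ is irrational, since two positive $u$th powers of integers cannot differ by $1$.

\begin{lemma}\label{subvariety}
We have $f(\alpha)=0$. Moreover, $[P-P_\infty]$ lies on an abelian subvariety $B\subset J$ over $\Qb$ such that $\omega$ vanishes on $\Lie B$.
\end{lemma}

\begin{proof}
Let $v\in(\Lie J)\otimes\C$ be integration from $P_\infty$ to $P$ along a path on the branch $w(z)$, $|z|>1$. Then $\exp_Jv=[P-P_\infty]$. By \eqref{factor}, $\omega=d(wf)$ on this branch, and $wf\to\lambda_0$ at infinity. Hence
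$$c:=\omega(v)=\beta f(\alpha)-\lambda_0\in\Qb .$$
Apply (A) to $G=\Ga\times J$, the subspace $W=\{(x,v'):x=\omega(v')\}$ and the vector $(c,v)$. As $W$ meets $\Lie\Ga$ only in $0$, the projection $H\to J$ has finite kernel. So $H$ is complete, and its projection to $\Ga$ is trivial. Thus $H=\{0\}\times B$ with $B$ as required, and $c=0$. Finally $f(\alpha)$ and $\lambda_0$ are integers and $\beta\notin\Q$, so $f(\alpha)=0$.
\end{proof}

\subsection{Estimates at the primes dividing $\alpha^u-1$}

Put $\tau_p=p^{-1/(p-1)}$ if $p\mid u$, and $\tau_p=1$ otherwise. Then $\prod_p\tau_p^{-1}=\rho$.

\begin{lemma}\label{padic}
If $p\mid A$, then $\limsup_k|g_k|_p^{1/k}\le\tau_p^{-1}$.
\end{lemma}

\begin{proof}
Fix an embedding $\Qb\subset\C_p$. There is $\zeta\in\Z_p$ with $\zeta^u=1$ and $|\alpha-\zeta|_p<\tau_p$. Indeed, if $p=2$ and $u$ is even, take $\zeta=\pm1$ congruent to $\alpha$ modulo $4$. Otherwise take the Teichm\"uller representative of $\alpha$.

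Put $P_\zeta=(\zeta,0)\in C$. The function $(z-\zeta)/(z-w)$ has divisor $u(P_\zeta-P_\infty)$, so $[P_\zeta-P_\infty]$ is torsion and has logarithm $0$. By Lemma \ref{subvariety} and functoriality, $\log_J[P-P_\infty]\in(\Lie B)\otimes\C_p$. Therefore
\begin{equation}\label{vanish}
\omega(\log_J[P-P_\zeta])=0 .
\end{equation}

The map $z\mapsto x=z^u-1$ is an isomorphism from the disc $|z-\zeta|_p<\tau_p$ onto the disc $|x|_p<|u|_p\tau_p$, with inverse $\zeta(1+x)^{1/u}$. For $p\nmid u$ this holds because the binomial series has coefficients in $\Z_p$. For $p\mid u$ it follows from $(1+x)^{1/u}=\exp(u^{-1}\log(1+x))$. Consequently the part $U$ of $C$ where $|z-\zeta|_p<\tau_p$ is an open disc with parameter $w$, and it contains $P$ and $P_\zeta$. On $U$, the coordinate $z$ is an invertible power series in $w^u$, so
$$\omega=q(z)z^{1-u}\,dw=\sum_{j\ge0}h_jw^{uj}\,dw=d\bigl(w\,g(z)\bigr),\qquad
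g(z)=\sum_{j\ge0}\frac{h_j\,(z^u-1)^j}{uj+1},$$
for some $h_j\in\C_p$. The function $g$ is analytic on $|z-\zeta|_p<\tau_p$, which is also the disc $|z-\alpha|_p<\tau_p$. It satisfies $Lg=q$ by \eqref{factor}.

By (B) and \eqref{vanish}, $\beta g(\alpha)=0$, so $g(\alpha)=0=f(\alpha)$. Since $a(\alpha)\ne0$, a formal solution of $Lg=q$ at $\alpha$ is determined by its constant term. Hence $g=\sum_kg_k(z-\alpha)^k$, and this series converges for $|z-\alpha|_p<\tau_p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sharp} and \ref{main}]
For $p\nmid A$, Lemma \ref{den} gives $|g_k|_p\le|d_k|_p^{-1}\tau_p^{-k}$. For the finitely many $p\mid A$, Lemma \ref{padic} gives $|g_k|_p\le\tau_p^{-k}e^{o(k)}$. By Lemma \ref{size}, infinitely many of the rational numbers $g_k$ are nonzero. For these, the product formula yields
$$1=|g_k|\prod_p|g_k|_p\le\Lambda(|\alpha|-1)^{-k-1}\,d_k\,\rho^k\,e^{o(k)} .$$
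Thus $|\alpha|-1\le e\rho$. This proves Theorem \ref{sharp}, and with it Theorem \ref{main}.
\end{proof}

\section{Appendix}

We justify the comparison with \cite{Ka1} made in the Introduction. Let $D_N$ be the least common denominator of the $c_{l,k}$ with $0\le l\le u-2$ and $k\le(u-1)N$, and put $\delta=\limsup_N(\log D_N)/(uN)$. The estimates of \cite[Section 7]{Ka1} give the independence of \eqref{numbers} when
\begin{equation}\label{true}
\log|\alpha|>\log2+\log\nu+\delta .
\end{equation}
The condition $V(\alpha)>0$ is obtained in \cite[Section 7.3]{Ka1} by inserting the bound
\begin{equation}\label{claimed}
\delta\le\Bigl(1-\frac1u\Bigr)\log\nu+\frac{u-1}{\varphi(u)},
\end{equation}
which is taken from a lemma about a single value of $l$.

\begin{lemma}\label{lower}
We have $\delta\ge(1-1/u)\log\nu+(u-1)\bigl(1-1/\varphi(u)\bigr)$. In particular \eqref{claimed} is false if $\varphi(u)>2$, that is, if $u\notin\{2,3,4,6\}$.
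\end{lemma}

\begin{proof}
The denominator of $c_{0,k}$ is $u^k\prod_{p\mid u}p^{v_p(k!)}=\nu^{k+o(k)}$. Taking $k=(u-1)N$ gives the first term.

Next let $u<p\le u(u-1)N$ and $p\not\equiv-1\pmod u$. Write $p=uk+l$ with $1\le l\le u-2$ and $1\le k\le(u-1)N$. In the product defining $c_{l,k}$, the last denominator is $p$ and all numerators are smaller than $p$. So $p\mid D_N$. The prime number theorem for arithmetic progressions gives the second term.
\end{proof}

Finally, put $Y=e^{u-1}\nu^{1-1/u}$ and $\kappa=2\nu e^{-(u-1)/\varphi(u)}$. By Lemma \ref{lower}, condition \eqref{true} forces $|\alpha|>\kappa Y$. So does $V(\alpha)>0$ when $\varphi(u)\le2$. If $u$ has $s$ distinct prime factors, then $\nu\ge4^s$ and $u/\varphi(u)\le s+1$, whence $\kappa\ge8e^{-2}>1.08$. For $u\ge3$ we have $Y>13$, and for $u=2$ we have $\kappa=8/e$ and $Y=2e$. In all cases $\kappa Y>1+Y$, so Theorem \ref{elem} applies.

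\end{document}
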